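\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Existence and size of log-periodic oscillations\\
in self-similar billiards near equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q(T)$ be the displacement of a particle in a Lorentz channel whose
successive cells grow by a factor $e^\e$. For every sufficiently small $\e>0$
we prove that the distribution of $q(T)/T$ has no limit: it approaches a
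non-constant log-periodic family at rate $1/T$. In total variation these
oscillations stay of order one as $\e\to0$. The oscillations of the average
are exponentially small, since
$|\langle q(T)\rangle-v_\e T|\le C(1+Te^{-c/\e})$ at all times. We also prove
that $v_\e\sim2D\e$, where $D$ is the equilibrium diffusion coefficient, and
we find the limiting distribution explicitly as $\e\to0$.
\end{abstract}

\section{Introduction}

Dispersing billiards are among the few mechanical systems in which laws of
transport can be derived from the equations of motion. The periodic Lorentz
gas with finite horizon is diffusive \cite{BSC91,CM06}, and under a weak
thermostated field it carries a current which obeys Ohm's law \cite{CELS93}.

A current can also be driven by geometry alone. Barra, Gilbert and Romo
\cite{BGR06} introduced channels in which each cell is a copy of the preceding
one, enlarged by a factor $e^\e$. These are related to the thermostated gas by
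a conformal map \cite{W00,BG07b}. The displacement $q(T)$ in such a channel is
of order $T$. By comparing two expressions for the entropy production, Barra
and Gilbert \cite{BG07a} inferred that the drift velocity is $2D\e$ to leading
order, and they checked this numerically.

The channel is invariant under a discrete group of dilations only, which
allows for log-periodic corrections \cite{Sor98}. Chernov and Dolgopyat
\cite{CD08} proved that $q(T)/T$ converges in distribution when $T\to\infty$
and the fractional part of $\log T/\e$ tends to a number $\delta$. This does
not decide whether the limit depends on $\delta$. Barra, Chernov and Gilbert
\cite{BCG07} studied the question by computing $\langle q(T)\rangle/T$. They
found clear oscillations for $\e\ge1$ and none for $\e\le0.8$, and suggested
that the latter runs were too short. We know of no later proof that the limit
depends on $\delta$, nor of any estimate for the amplitude or for the rate of
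convergence.

Here we treat these questions for all sufficiently small $\e$. The limit does
depend on $\delta$, by an amount in total variation which does not tend to
zero with $\e$. It is approached at rate $1/T$. For the average we obtain
\[
 |\langle q(T)\rangle-v_\e T|\le C\,(1+Te^{-c/\e})\quad(T\ge0),
 \qquad v_\e=2D\e\,(1+o(1)).
\]
So the amplitude of the drift oscillations is $O(e^{-c/\e})$, however long one
waits, and the relation of \cite{BG07a} holds.

Section \ref{sec.model} sets up the dynamics. Section \ref{sec.erg} states the
results we take from the literature and draws three consequences from them.
The main theorem and its proof occupy section \ref{sec.osc}, and section
\ref{sec.con} says what remains open.

\section{Description of the channel\label{sec.model}}

We use the channel of \cite{BCG07}, with its apex at the origin of the complex
plane. From the wedge $|\arg z|\le\sqrt3\,\e/2$ remove the discs of centre
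$\e^{-1}e^{\e w}$ and radius $\rho\,e^{\e\re w}$, where $w=m$ or
$w=m+e^{\pm i\pi/3}$, $m\in\mathbb Z$. We call $m$ the \emph{level} of these
discs and put $\ell_m=e^{\e m}$. We assume that
\begin{equation}\label{rho}
 \rho=\rho(\e)\longrightarrow\rho_0\in(\sqrt3/4,\,1/2)\qquad(\e\to0),
\end{equation}
as is the case for the line of parameters used in \cite{BCG07}. For small
$\e$ the discs are then disjoint and the horizon is finite. The particle has
unit speed and is reflected specularly. We write $X(t)=\re z(t)$ and
$q(T)=X(T)-X(0)$.

The table is symmetric under complex conjugation. We may therefore glue its
two straight walls into a cone without changing $X(t)$. In the coordinate $w$
given by $z=\e^{-1}e^{\e w}$, the quotient of this cone by the dilation is the
torus $\mathbb C/(\mathbb Z+i\sqrt3\,\mathbb Z)$. It carries two scatterers,
both translates of $\{|e^{\e w}-1|\le\e\rho\}$, which tend smoothly to discs of
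radius $\rho_0$. Reflections remain specular. Between them $\e\im w+\Theta$ is
constant, where $\Theta=\arg\dot w$, so $\Theta'=-\e\sin\Theta$ with respect to
arc length. These are the trajectories of the Gaussian thermostat in a field
$\e$, as in \cite{W00,BG07b}. For $\e=0$ we have the periodic Lorentz gas with
radius $\rho_0$.

Let $M$ be the collision space of the two scatterers, with the usual
coordinates $(r,\varphi)$. We normalize the arc length $r$ in the $w$-plane so
that $M$ is independent of $\e$. Let $\mu$ be the probability measure
proportional to $\cos\varphi\,dr\,d\varphi$, and $F$ the collision map. For a
flight leaving level $0$ from $x\in M$, let $\tau(x)$ be its duration in the
channel and $\kappa(x)$ the level at which it ends. Uniformly in $\e$, $\tau$
is bounded above and away from zero, and $|\kappa|\le J$. Put
$S_n=\sum_{k<n}\kappa\circ F^k$ and $\tau_n=\sum_{k<n}\tau\circ F^k$. If
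$X_m(t,x)$ refers to the trajectory starting from $x$ at level $m$, then
\begin{equation}\label{scale}
 X_m(\ell_mt,x)=\ell_mX_0(t,x),\qquad
 X_m(t+\ell_m\tau(x),x)=X_{m+\kappa(x)}(t,Fx).
\end{equation}
Unless stated otherwise, the particle starts at level $0$ with distribution
$h\,d\mu$, where $h$ is a $C^1$ probability density, and $\langle\cdot\rangle$
is the corresponding average.

Two equilibrium quantities enter the results. The first is the diffusion
coefficient
\[
 D=\frac{\sigma^2}{2\bar\tau},\qquad
 \sigma^2=\lim_{n\to\infty}\frac1n\int S_n^2\,d\mu,\qquad
 \bar\tau=\int\tau\,d\mu\qquad(\e=0).
\]
The second is the normalized free cross-section of the periodic channel,
\begin{equation}\label{section}
 s(u)=\frac{1}{\sqrt3-2\pi\rho_0^2}\Big(\sqrt3-2\sum_{j\in\mathbb Z}
 \sqrt{\big(\rho_0^2-(u-j/2)^2\big)_+}\,\Big).
\end{equation}
This is the density of $\re w$ modulo $1$ under the Liouville measure at
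$\e=0$. Its right derivative is infinite exactly at the points $j/2-\rho_0$,
so its least period is $1/2$.

From now on $\e>0$ is small. The constants $C,c>0$ and $\theta\in(0,1)$ may
change from line to line and are independent of $\e$ and $T$. Only $C$ may
depend on $h$ and on the observable considered.

\section{Ergodic and spectral properties\label{sec.erg}}

\subsection{Known results}

Let $\cL$ be the transfer operator,
$\int(\cL g)\,\Phi\,d\mu=\int g\,\Phi\circ F\,d\mu$. Demers and Zhang
\cite{DZ13} treat small deformations of the scatterers, small changes of their
perimeter and small thermostated forces, all with uniform constants. Their
results thus apply to $F$. They provide a family $\cW$ of homogeneous stable
curves of length at most $L_0$, an exponent $\alpha_0\in(0,1/3]$, a weak norm
\begin{equation}\label{weak}
 |g|_w=\sup_{W\in\cW}\ \sup_{|\psi|_{C^{\alpha_0}(W)}\le1}
 \Big|\int_Wg\,\psi\Big|,
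\end{equation}
and a Banach space $(\cB,\|\cdot\|)$ which contains $C^1(M)$ and whose unit
ball is relatively compact for $|\cdot|_w$. None of these depends on $\e$. We
use the following facts.

\medskip\noindent\textbf{(E1)} \emph{Stable curves} \cite[section 3]{DZ13}.
Let $\cG_n(W)\subset\cW$ consist of the pieces of $F^{-n}W$ obtained as
follows. At each step one cuts at singularities and at the boundaries of the
homogeneity strips, and then subdivides long curves into pieces of length
between $L_0/2$ and $L_0$. On each curve of $\cG_n(W)$, the maps $F^j$,
$j\le n$, contract by a factor $C\theta^j$. The Jacobians of $F^n$ along the
curve and with respect to $\mu$ have uniformly $1/3$-H\"older logarithms
there. In a suitable equivalent metric, the maximal Jacobians of $F$ along the
pieces of $F^{-1}W$, before subdivision, add up to at most $\theta$.

\medskip\noindent\textbf{(E2)} \emph{Spectral gap}
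\cite[sections 2 and 4]{DZ13}. For $n\ge1$,
\[
 |\cL^ng|_w\le C^n|g|_w,\qquad \|\cL^ng\|\le C\theta^n\|g\|+C^n|g|_w,
\]
and $\sup_{\|g\|\le1}|(\cL-\cL|_{\e=0})g|_w\to0$ as $\e\to0$. This holds also
on each finite cover of the torus. The constants in the two inequalities
depend only on local hyperbolicity constants and are the same for all covers.
On the torus itself,
$\|\cL^ng-\nu\int g\,d\mu\|\le C\theta^n\|g\|$, where $\nu$ is the
Sinai--Ruelle--Bowen measure of $F$ and $\|\nu\|\le C$.

\medskip\noindent\textbf{(E3)} \emph{Multipliers} \cite[Lemma 5.3]{DZ14},
\cite[Lemma 3.3]{DPZ20}. Suppose $M$ is divided into boundedly many domains by
boundedly many curves, uniformly transverse to the stable cones. A function
which is $1/2$-H\"older on each domain is a bounded multiplier of $\cB$, with
norm at most $C$ times its largest H\"older norm.

\medskip\noindent\textbf{(E4)} \emph{Equilibrium.} For $\e=0$, we have
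$\sigma^2>0$ and the billiard flow on the torus is mixing \cite{BSC91,CM06}.
The operator $g\mapsto\cL(e^{i\vartheta\kappa}g)$ then has spectral radius
less than $1$ for $0<|\vartheta|\le\pi$ \cite{SV04,DPZ20}.

\medskip
Call $b$ a \emph{flight function} if $b(x)$ is a Lipschitz function of the two
endpoints of the flight, lifted to the $w$-plane. Examples are $\tau$ and
$1_{\kappa=j}$. Then $b\circ F^{-1}$ is $1/2$-H\"older on the continuity
domains of $F^{-1}$, to which (E3) applies. Since
$\cL(bg)=(b\circ F^{-1})\cL g$,
\begin{equation}\label{mult}
 \|\cL(bg)\|\le C\|b\|_{\rm Lip}\|g\|.
\end{equation}
Next apply (E2) on a cover with more than $2nJ$ cells, to a density supported
in one cell, and restrict the image to one cell. Restriction does not increase
the norms, which are built from suprema over curves. We get
\begin{equation}\label{LY}
 \|\cL^n(1_{S_n=j}\,g)\|\le C\theta^n\|g\|+C^n|g|_w .
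\end{equation}
In the same way, each operator $g\mapsto\cL(1_{\kappa=j}g)$ inherits the weak
bound and the convergence in (E2).

Every density to which we apply pointwise or $L^1$ estimates is obtained from
$C^1$ functions by the operators in (\ref{mult}), by finite sums, and by series
which converge both in $\cB$ and in $L^1(\mu)$. Note from (\ref{weak}) that a
pointwise bound $|g|\le g'$ implies $|g|_w\le|g'|_w$.

\subsection{Twisted operators and the occupation of levels}

As in the Nagaev--Guivarc'h method \cite{GH88}, put
\[
 \cL_{\beta,p}\,g=\cL(e^{\beta\kappa-p\tau}g),\qquad\beta,p\in\mathbb C .
\]
By (\ref{mult}) this is an entire function of $(\beta,p)$, bounded on bounded
sets uniformly in $\e$.

\begin{lem}\label{lem.spec}
There are constants $0<\beta_1<\beta_0/2$ with the following properties.
\begin{enumerate}
\item[(i)] For $|\beta|,|p|\le\beta_0$ we have
$\cL_{\beta,p}^n=\lambda(\beta,p)^nP_{\beta,p}+O(\theta^n)$. The eigenvalue
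$\lambda$ and the rank one projection $P$ are analytic and uniformly bounded.
Moreover
\begin{equation}\label{lambda}
 \lambda(\beta,0)=1+\beta(\beta+\e)\,\omega(\beta),
\end{equation}
where $\omega$ is analytic, $|\omega-\sigma^2/2|\le\sigma^2/4$, and
$\omega(0)\to\sigma^2/2$ as $\e\to0$.
\item[(ii)] If $\beta_0/2\le|\im\beta|\le\pi$ and $|\re\beta|,|p|\le\beta_1$,
then $\|\cL_{\beta,p}^n\|\le C\theta^n$.
\item[(iii)] For each $\eta\in(0,\beta_1]$ there is $\theta_\eta<1$ such that,
for all small $\e$, $\|\cL_{i\vartheta,p}^n\|\le C\theta_\eta^n$ whenever
$\vartheta\in\mathbb R$, $\re p\ge0$ and $\eta/2\le|p|\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
The decomposition in (i) follows from the uniform gap by analytic perturbation
theory. It shows that $\lambda$ is the limit, uniformly in $\e$, of the ratios
of consecutive integrals $\int e^{\beta S_n-p\tau_n}d\mu$. Each integral
converges as $\e\to0$, by bounded convergence. So $\lambda$ converges
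uniformly to the eigenvalue $\lambda^0$ for $\e=0$.

For $\e=0$, time reversal shows that $(S_n,\tau_n)$ and $(-S_n,\tau_n)$ have
the same distribution. Hence $\lambda^0$ is even in $\beta$ and
\begin{equation}\label{expand}
 \log\lambda^0(\beta,p)=-\bar\tau p+\tfrac12\sigma^2\beta^2
 +\tfrac12\sigma_\tau^2p^2+O(|\beta|^3+|p|^3),
\end{equation}
where $\sigma_\tau^2$ is the asymptotic variance of $\tau_n$. If it were zero
we would have $\tau-\bar\tau=g\circ F-g$ with $g\in L^2$. Then
$\exp(2\pi i(t+g(x))/\bar\tau)$, $0\le t<\tau(x)$, would be a non-constant
eigenfunction of the flow, contrary to (E4). So $\sigma_\tau^2>0$.

The billiard map of the cone preserves $\cos\varphi\,|dz|\,d\varphi$. At level
$m$ this measure is proportional to $e^{\e(m+u(x))}d\mu$, where $u(x)$ is the
value of $\re w$ at level $0$. Its invariance means that
$\cL_{-\e,0}\,e^{\e u}=e^{\e u}$. Thus $\lambda(-\e,0)=\lambda(0,0)=1$, an
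instance of the fluctuation symmetry studied in \cite{DRZ18}. This gives
(\ref{lambda}). By the maximum principle, $\omega$ converges uniformly to
$(\lambda^0(\beta,0)-1)/\beta^2$, and (i) follows after decreasing $\beta_0$.

Fix $\vartheta$ with $0<|\vartheta|\le\pi$. By (\ref{LY}) and the remark after
it, the operators $\cL_{i\vartheta,0}$ satisfy the two inequalities and the
convergence in (E2). Under these hypotheses the theorem of Keller and Liverani
\cite{KL99} bounds their resolvents, uniformly in small $\e$, on any closed
set in $\{|z|>\theta\}$ which avoids the spectrum at $\e=0$. By (E4) there is
thus an $n$ with $\|\cL_{i\vartheta,0}^n\|\le1/4$ for all small $\e$. The
bound $1/2$ then holds in a neighbourhood of $(i\vartheta,0)$ independent of
$\e$. Compactness gives (ii).

If $\beta_0$ is small, (\ref{expand}) gives
$\log|\lambda^0(i\vartheta,p)|\le-c(\vartheta^2+|p|^2)$ for
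$|\vartheta|,|p|\le\beta_0$ and $\re p\ge0$. Together with
$\lambda\to\lambda^0$ and (ii), this proves (iii).
\end{proof}

\begin{lem}\label{lem.green}
The series $G_m=\sum_{n\ge0}\cL^n(1_{S_n=m}h)$ converges in $\cB$ and in
$L^1$. There are $G_\pm\in\cB$ with $\|G_\pm\|\le C/\e$ such that
\[
 \|G_m-G_+\|\le Ce^{-\beta_1m}\quad(m\ge0),\qquad
 \|G_m-\ell_mG_-\|\le Ce^{\beta_1m}\quad(m\le0).
\]
The element $G_+$ does not depend on $h$.
\end{lem}

\begin{proof}
For $\beta=-\e/2+i\vartheta$, formula (\ref{lambda}) reads
$\lambda=1-(\vartheta^2+\e^2/4)\omega$. With $\beta_0$ small, lemma
\ref{lem.spec} therefore shows that the powers of $\cL_{\beta,0}$ decay
geometrically, uniformly on this line. Since
$\cL_{\beta,0}^nh=\sum_me^{\beta m}\cL^n(1_{S_n=m}h)$, the series converges
absolutely in $\cB$, hence in $L^1$ by positivity, and
\[
 G_m=\frac1{2\pi i}\int_{-\e/2-i\pi}^{-\e/2+i\pi}
 e^{-\beta m}(I-\cL_{\beta,0})^{-1}h\,d\beta .
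\]
The integrand has period $2\pi i$. Its only poles with $|\re\beta|\le\beta_1$
and $|\im\beta|\le\pi$ are simple ones at $0$ and $-\e$. There the resolvent
has residues of norm at most $C/\e$, and the residue at $0$ involves $h$ only
through $\int h\,d\mu=1$. On $\re\beta=\pm\beta_1$ the resolvent is bounded
uniformly in $\e$. Moving the contour to these two lines gives the two
estimates.
\end{proof}

In particular $\sum_{m\le0}\int G_m\,d\mu<\infty$. Almost every trajectory
thus has finitely many collisions at levels $m\le0$, and its collision times
$t_n$ tend to infinity.

\subsection{Functions of the whole trajectory}

Call a function $\Phi$ on $M$ \emph{$A$-regular} if it is the almost
everywhere limit of functions $\Phi_n$ such that $|\Phi_n|\le A$ and $\Phi_n$
is $A$-Lipschitz on every curve of $\cG_n(W)$, $W\in\cW$.

\begin{lem}\label{lem.pair}
If $\Phi$ is $A$-regular, then $|\int g\,\Phi\,d\mu|\le CA\|g\|$ for every
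density $g$ of the kind described after (\ref{LY}).
\end{lem}

\begin{proof}
It suffices to treat $\Phi_n$ and finite sums $g$. On $V\in\cG_n(W)$ let
$\cJ_n$ be the Jacobian of $F^n$ along $V$, divided by its Jacobian with
respect to $\mu$. Then
\[
 \int_W\cL^n(g\Phi_n)\,\psi=\sum_{V\in\cG_n(W)}\int_Vg\,\Phi_n\,
 (\psi\circ F^n)\,\cJ_n .
\]
For $|\psi|_{C^{\alpha_0}}\le1$, (E1) bounds this by $CA|g|_wZ_n$, where
$Z_n=\sum_V\sup_V\cJ_n$ is computed in the metric of (E1).

The curves of $\cG_{n+1}(W)$ not created by subdivision at the last step
contribute at most $(1+C\e)\theta Z_n$ to $Z_{n+1}$, because the Jacobian of
$F$ with respect to $\mu$ is $1+O(\e)$. The other curves have length at least
$L_0/2$. By bounded distortion they contribute at most
$C\int_W\cL^{n+1}1$, which is bounded by (E2). Hence $Z_n\le C$ and
$|\cL^n(g\Phi_n)|_w\le CA|g|_w$. Finally, $|\int g'd\mu|\le C|g'|_w$ for any
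bounded function $g'$, as one sees by foliating the homogeneity strips by
stable curves.
\end{proof}

Regular functions arise by stopping the trajectory at time $t_n$. Let $x,x'$
lie at distance $a$ on a curve of $\cG_n(W)$, and start both at level $m$. By
(E1), their $j$th collision points on the cone are at most
$C\ell_m(e^{\e J}\theta)^ja$ apart, for $j\le n$. These distances have sum at
most $C\ell_ma$, which also bounds the differences of the collision times.
Points at equal fractions of corresponding flights are thus within
$C\ell_ma$ of each other, both in space and in time. Since the speed is one,
for all $j\le n$ and $t\ge0$,
\begin{equation}\label{shadow}
 |t_j(x)-t_j(x')|+
 \big|X_m(t\wedge t_n(x),x)-X_m(t\wedge t_n(x'),x')\big|\le C\ell_ma .
\end{equation}

\section{Oscillations of the drift and of its distribution\label{sec.osc}}

We begin with a heuristic picture, which is not used in the proof. At distance
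$X$ from the apex, the local diffusion coefficient is $D\e X$ and the width of
the channel is proportional to $X$. This suggests a diffusion with generator
$D\e(X\partial_X^2+2\partial_X)$, that is, a squared Bessel process; a similar
limit occurs for the Galton board \cite{CD09}. Its drift is $2D\e$, and
$X/(D\e T)$ has limiting density $ye^{-y}$. On the scale of one cell, the
density should be modulated by the free cross-section, as Sanders found for
periodic channels \cite{San05}. The modulation stays fixed in space while $T$
grows, so in the variable $X/T$ it moves, with period $\e$ in $\log T$. The
particle is spread over about $1/\e$ cells, and moments should hardly feel
this motion. The precise statement is as follows.

\begin{thm}\label{thm}
Assume (\ref{rho}). There are $\e_0,c>0$ with the following property. For
$0<\e<\e_0$ there exist a number $v_\e$ and a weakly continuous family of
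probability measures $\Pi_\delta$ on $[0,1]$,
$\delta\in\mathbb R/\mathbb Z$, both independent of $h$, such that:
\begin{enumerate}
\item[(a)] For all $T>0$, the Kantorovich distance between the distribution of
$q(T)/T$ and $\Pi_{\log T/\e}$ is at most $C\e^{-2}T^{-1}$.
\item[(b)] For all $T\ge0$,
\[
 |\langle q(T)\rangle-v_\e T|\le C\,(1+Te^{-c/\e}),
\]
and $v_\e/\e\to2D$ as $\e\to0$. For each integer $d\ge1$, the $d$th moment of
$\Pi_\delta$ varies with $\delta$ by at most $C_d\,e^{-c/\e}$.
\item[(c)] Let $V$ have distribution $\Pi_\delta$. As $\e\to0$, uniformly in
$\delta$, the pair
\[
 \Big(\frac{V}{D\e},\ \ \delta+\frac{\log(\e V)}{\e}\bmod1\Big)
\]
converges in distribution to the law with density $y\,e^{-y}s(u)$ on
$(0,\infty)\times\mathbb R/\mathbb Z$. (If $V=0$, the second entry is taken to
be $0$.)
\item[(d)] For all $\delta,\delta'$,
\[
 \liminf_{\e\to0}\ \sup_{A}|\Pi_\delta(A)-\Pi_{\delta'}(A)|\ge
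 \frac12\int_0^1|s(u+\delta)-s(u+\delta')|\,du ,
\]
and the right side is positive unless $2(\delta-\delta')$ is an integer.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $\e>0$ be sufficiently small, and let the initial distribution be
absolutely continuous with respect to $\mu$. Then $q(T)/T$ does not converge
in distribution. For every real $\alpha>0$ outside a discrete subset of
$(0,\infty)$, the ratio $\langle|q(T)|^\alpha\rangle/T^\alpha$ is asymptotic to
a non-constant periodic function of $\log T$. All limit points of
$\langle q(T)\rangle/T$ lie within $Ce^{-c/\e}$ of $v_\e$.
\end{cor}

\begin{proof}
Approximate the initial density in $L^1$ by $C^1$ densities. Since
$|q(T)/T|\le1$, the distance in (a) still tends to zero. The last claim then
follows from (b). By (d), $\Pi_0\ne\Pi_{1/4}$ for small $\e$. The function
$\int V^\alpha\,d(\Pi_0-\Pi_{1/4})$ is analytic in $\re\alpha>0$. It is not
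identically zero, because moments determine a probability measure on $[0,1]$.
Its zeros are therefore isolated.
\end{proof}

\subsection{Rate of convergence}

We prove (a). Let $\Pi^T$ be the distribution of $X(T)/T$. By (\ref{scale}),
starting at level $-1$ instead of $0$ replaces $\Pi^T$ by $\Pi^{e^\e T}$. Put
$g_m=G_m-G_{m+1}$. The definition of $G_m$ gives
\begin{equation}\label{cob}
 g_m-\sum_j\cL(1_{\kappa=j}\,g_{m-j})=h\,(1_{m=0}-1_{m=-1}).
\end{equation}
By lemma \ref{lem.green}, $\|g_m\|\le Ce^{-\beta_1m}$ for $m\ge0$ and
$\|g_m\|\le C\ell_m$ for $m<0$. Hence $\sum_m(1+\ell_m)\|g_m\|\le C/\e$.

Let $f$ be bounded and $1$-Lipschitz, and put $\Phi_m=f(X_m(T,\cdot)/T)$. By
(\ref{shadow}), $\Phi_m$ is $(\sup|f|+C\ell_m/T)$-regular. Integrate
(\ref{cob}) against $\Phi_m$ and sum over $m$. Lemma \ref{lem.pair} shows that
all the series converge absolutely, so
\[
 \int f\,d(\Pi^T-\Pi^{e^\e T})
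 =\sum_m\int g_m\,(\Phi_m-\Phi_{m+\kappa}\circ F)\,d\mu .
\]
By (\ref{scale}), the bracket equals
$f(X_m(T)/T)-f(X_m(T+\ell_m\tau)/T)$. It is $C\ell_m/T$-regular, by
(\ref{shadow}) and because the speed is one. So the Kantorovich distance
between $\Pi^T$ and $\Pi^{e^\e T}$ is at most $C/(\e T)$.

Summing along the times $e^{k\e}T$, $k\ge0$, we find that the distributions
converge to a limit $\Pi_\delta$, $\delta=\log T/\e$, within distance
$C\e^{-2}T^{-1}$ of $\Pi^T$. Passing from $X$ to $q$ costs at most
$C/(\e T)$. Since $X\ge0$ and $|\dot X|\le1$, the limit is supported in
$[0,1]$ and is continuous in $\delta$.

For a second initial density $h'$, repeat the argument with $g_m$ the
difference of the two sequences $G_m$. As $G_+$ is the same for both,
$\sum(1+\ell_m)\|g_m\|$ is finite, and the limits coincide. This proves (a).

\subsection{Homogeneous observables}

The rest of the theorem follows from one estimate. Fix an integer $d\ge1$ and
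a real function $\zeta\in C^1(\mathbb R/\mathbb Z)$, and put
\[
 f(y)=y^d\,\zeta(\e^{-1}\log y),\qquad \bar\zeta=\int_0^1\zeta(u)s(u)\,du .
\]
Then $f(\ell_my)=\ell_m^df(y)$, $|f(y)|\le Cy^d$ and
$|f'(y)|\le C\e^{-1}y^{d-1}$.

\begin{prop}\label{prop}
There are constants $T_0,c>0$ such that, for $\e$ small in terms of $d$ and
for $T\ge T_0$,
\begin{equation}\label{main}
 \big|\langle f(\e X(T))\rangle-a_0T^d/d!\big|\le C\,(T^{d-1}+T^de^{-c/\e}).
\end{equation}
Here $a_0$ is real and independent of $h$ and $T$, and
\begin{equation}\label{a0}
 a_0=d!\,(d+1)!\,(D\e^2)^d\,(\bar\zeta+o(1))\qquad(\e\to0).
\end{equation}
For $f(y)=y$ we have the sharper bound
\begin{equation}\label{main1}
 \big|\langle\e X(T)\rangle-1-a_0T\big|\le C\,(\e+Te^{-c/\e}).
\end{equation}
\end{prop}

\begin{proof}[Proof of (b), (c) and (d)]
Take $v_\e=a_0/\e$ for $f(y)=y$. Since $\e X(0)=1+O(\e)$, dividing
(\ref{main1}) by $\e$ and decreasing $c$ gives the bound in (b) for
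$T\ge T_0$. For $T\le T_0$ it is trivial. By (\ref{a0}), $v_\e/\e\to2D$.

Denote the pair in (c) by $(Y,u)$. Divide (\ref{main}) by $T^d$ and let
$T\to\infty$ with $\log T/\e\equiv\delta$. By (a),
\begin{equation}\label{moments}
 (D\e^2)^d\int Y^d\zeta(u)\,d\Pi_\delta=a_0/d!+O(e^{-c/\e}).
\end{equation}
With $\zeta=1$ this completes (b). Values of $\e$ which are not small in terms
of $d$ are covered by increasing $C_d$.

By (\ref{a0}) and (\ref{moments}), the expectation of $Y^d\zeta(u)$ tends to
$(d+1)!\,\bar\zeta$ for every $d\ge1$, uniformly in $\delta$. The numbers
$(d+1)!$ are the moments of $ye^{-y}dy$ and determine it. So $Y$ converges to
this law, which has no atom at $0$. Now take any limit point of the
distribution of $(Y,u)$, and any $\zeta\ge0$. Under the weight $Y\zeta(u)$,
the variable $Y$ has the moments of $\bar\zeta\,y^2e^{-y}dy$, which is also
determined by its moments. Dividing by $y$ identifies the limit point and
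proves (c).

The map $V\mapsto\e^{-1}\log(\e V)\bmod1$ does not depend on $\delta$. By (c)
it sends $\Pi_\delta$ to a measure which converges weakly to
$s(u+\delta)\,du$. Total variation does not increase under a map and is lower
semicontinuous under weak convergence. Since $s$ has least period $1/2$, (d)
follows.
\end{proof}

We prove the proposition by a Laplace transform in time, with variable $p$. At
levels where $|p|\ell_m$ is small we solve the equation for the transform by a
power series. We truncate it at an order proportional to $1/\e$, as is done in
averaging theory \cite{Nei84}. At the levels where this series stops being
accurate, the fluctuations of the flight times have already caused an
exponentially strong cancellation.

\subsection{A truncated series}

Define
\[
 b(p)(x)=\int_0^{\tau(x)}e^{-pt}f(\e X_0(t,x))\,dt .
\]
During this flight $\e X_0=1+O(\e)$. So $b(p)$ is a flight function, analytic
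in $p$, with $\|b(p)\|_{\rm Lip}\le C$ for $|p|\le1$. By (\ref{mult}), the
functional
\[
 B(p)g=p^{d+1}\int b(p)\,g\,d\mu
\]
belongs to the dual space $\cB^*$. Its Taylor coefficients satisfy
$\|B_k\|\le C$, and $B_k=0$ for $k\le d$. We write functionals to the left of
operators, and denote $g\mapsto\int g\,d\mu$ by $\mathbf 1$.

\begin{lem}\label{lem.series}
There are $K\ge2$ and $c_0>0$, independent of $f$, with the following
property. If $N=\lfloor c_0/\e\rfloor>d$, there are
$\psi_0,\dots,\psi_N\in\cB^*$ with $\|\psi_k\|\le CK^k$ such that, for
$|p|\le1/(2K)$,
\begin{equation}\label{series}
 \sum_{k=0}^Np^k\psi_k(I-\cL_{k\e,p})=B(p)+\cE(p),\qquad
 \|\cE(p)\|\le C(2K|p|)^{N+1}.
\end{equation}
Moreover $\psi_0=a_0\mathbf 1$, where $a_0$ is real and satisfies (\ref{a0}).
If $f(y)=y$, then $\|\psi_k-1_{k=1}\mathbf 1\|\le C\e K^k$ for all $k$.
\end{lem}

\begin{proof}
Take $c_0\le\beta_0$. Write $\cL_{k\e,p}=\cL_k+\sum_{l\ge1}p^l\cL_k^{(l)}$, so
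that $\|\cL_k^{(l)}\|\le C$, and put $\lambda_k=\lambda(k\e,0)$. Let $e_k$ and
$e_k^*$ be the right and left eigenvectors of $\cL_k$ for $\lambda_k$, with
$\mathbf 1e_k=e_k^*e_k=1$. Then $e_k=\nu+O(k\e)$ and
$e_k^*=\mathbf 1+O(k\e)$. We look for
\[
 \psi_k=a_ke_k^*+\chi_k,\qquad\chi_ke_k=0,\qquad\chi_0=0,\qquad a_N=0 .
\]
We require $\cE$ to vanish to order $N+1$ at $p=0$. Its constant term is
$a_0\mathbf 1(I-\cL)=0$. The coefficient of $p^k$, $1\le k\le N$, vanishes if
\begin{equation}\label{system}
 \chi_k(I-\cL_k)-a_{k-1}e_{k-1}^*\cL_{k-1}^{(1)}
 =B_k+(\lambda_k-1)a_ke_k^*+\chi_{k-1}\cL_{k-1}^{(1)}
 +\sum_{l=2}^k\psi_{k-l}\cL_{k-l}^{(l)} .
\end{equation}

Solving this for $a_k$ would introduce the small divisor $\lambda_k-1$. We
solve it instead for the pair $y_k=(a_{k-1},\chi_k)$. The left side is a
linear bijection from such pairs onto $\cB^*$, with uniformly bounded inverse.
Indeed, its value on $e_k$ is $a_{k-1}(\nu(\tau)+O(k\e))$, which determines
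$a_{k-1}$ if $c_0$ is small. Then $\chi_k$ is determined, because $I-\cL_k$
has a uniformly bounded inverse on the kernel of $e_k^*$.

Give $y=(y_1,\dots,y_N)$ the norm $\max_kK^{-k}\|y_k\|$. If this norm is at
most $1$, then
\[
 |a_k|\le K^{k+1},\qquad\|\chi_{k-1}\|\le K^{k-1},\qquad
 \|\psi_{k-l}\|\le CK^{k-l+1}.
\]
Also $|\lambda_k-1|\le Cc_0^2$ by (\ref{lambda}). After inversion of its left
side, (\ref{system}) thus takes the form $y=y^0+\mathcal Ay$, with
\[
 \|\mathcal A\|\le C_1(Kc_0^2+K^{-1})
\]
and $C_1$ independent of $K$, $c_0$ and $f$. Choose $K$ large, and then $c_0$
small, so that $\|\mathcal A\|\le1/2$. The system then has a unique solution,
which is real, and
\begin{equation}\label{stab}
 \|\psi_k\|\le CK^k\max_j\|B_j\| .
\end{equation}
So $\cE$ is uniformly bounded on $|p|\le1/(2K)$, and the Schwarz lemma gives
(\ref{series}).

To compute $a_0$, we show by induction that, for $1\le k\le d+1$,
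\begin{equation}\label{ind}
 \|\chi_{k-1}\|+\sum_{j\le k-2}\|\psi_j\|\le C\e^2|a_{k-1}| .
\end{equation}
This is trivial for $k=1$. Given (\ref{ind}), evaluation of (\ref{system}) on
$e_k$ gives
\begin{equation}\label{slow}
 a_{k-1}\,(\nu(\tau)+O(\e))=(\lambda_k-1)\,a_k+B_ke_k .
\end{equation}
For $k\le d$ we have $B_k=0$, so $|a_{k-1}|\le C\e^2|a_k|$. Then
(\ref{system}) gives $\|\chi_k\|\le C\e^2|a_k|$, and (\ref{ind}) follows for
$k+1$. From (\ref{slow}), (\ref{lambda}) and $|a_{d+1}|\le C$ we conclude that
\[
 a_0=a_d\prod_{k=1}^d\frac{k(k+1)\,\e^2\,\omega(k\e)}{\nu(\tau)+O(\e)},
 \qquad a_d=\frac{\nu(b(0))}{\nu(\tau)}+O(\e).
\]
For a flight function $b$ of bounded norm,
$\nu(b)=\int b\circ F^n\,d\mu+O(\theta^n)$ uniformly in $\e$. We may therefore
pass to the limit $\e\to0$ by bounded convergence. This gives
$\nu(\tau)\to\bar\tau$. Since $\e^{-1}\log(\e X)=\re w+O(\e)$, it also shows
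that $\nu(b(0))/\nu(\tau)$ tends to the Liouville average of $\zeta(\re w)$,
which is $\bar\zeta$. This proves (\ref{a0}).

Finally let $f(y)=y$. Then $p\,b(p)=1-e^{-p\tau}+O(\e)$ as a flight function,
so $B(p)=p\,e_1^*(I-\cL_{\e,p})+O(\e)$ for $|p|\le1$. Hence the sequence
$1_{k=1}e_1^*$ solves (\ref{system}) with each $B_k$ changed by $O(\e)$. Apply
(\ref{stab}) to the difference of the two solutions.
\end{proof}

\subsection{Cancellation at large scales}

For $\re p\ge0$ define an operator on sequences $U=(U_m)_{m\in\mathbb Z}$ in
$\cB$ by
\[
 (\cK U)_m=\sum_j\cL\big(1_{\kappa=j}\,e^{-p\ell_{m-j}\tau}\,U_{m-j}\big).
\]
Let $\mathbf h$ be the sequence equal to $h$ at $m=0$ and to zero elsewhere.

\begin{lem}\label{lem.damp}
There is a constant $\eta\in(0,1/(4K)]$ with the following property. Let
$\re p\ge0$ and $0<|p|\le\eta/4$, and let $m_*$ be the largest $m$ with
$|p|\ell_m\le\eta$. Then there are sequences $\bar U$ and $H$ such that
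\begin{equation}\label{approx}
 \bar U-\cK\bar U=\mathbf h+H .
\end{equation}
Here $\bar U_m=0$ for $m>m_*$, $|\bar U_m|\le G_m$ and $\|\bar U_m\|\le C/\e$,
while $H_m=0$ for $|m-m_*|>J$ and $\|H_m\|\le Ce^{-c/\e}$. The constants are
independent of $p$.
\end{lem}

\begin{proof}
Let $\tilde\cK$ be defined like $\cK$, with $p\ell_m$ replaced by
$p_m=p\ell_{\min(m,m_*)}$. Then $|p_m|\le\eta$ and $|p_{m+1}-p_m|\le C\e$. The
entry of $\tilde\cK^n$ leading from level $m-j$ to level $m$ is a sum of at
most $(2J+1)^n$ products of $n$ operators of the form (\ref{mult}). For fixed
$n$ it is thus a Lipschitz function, in operator norm, of the numbers $p_{m'}$
with $|m'-m|\le nJ$. We use this twice.

\emph{An a priori bound.} When all $p_{m'}$ vanish, the entry is the operator
in (\ref{LY}). Fix $n_0$ with $C\theta^{n_0}(2n_0J+1)\le1/4$, and then fix
$\eta\le\min(\beta_1,1/(4K))$ small. For small $\e$ we obtain
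\begin{equation}\label{LY2}
 \sup_m\frac{\|(\tilde\cK^{n_0}U)_m\|}{\ell_m^{\,a}}\le
 \frac12\sup_m\frac{\|U_m\|}{\ell_m^{\,a}}
 +C\sup_m\frac{|U_m|_w}{\ell_m^{\,a}},\qquad a\in\{0,\tfrac12\}.
\end{equation}
Since $\re p_m\ge0$, we have pointwise
\[
 |(\tilde\cK^n\mathbf h)_m|\le\cL^n(1_{S_n=m}h)
 \le\ell_m^{1/2}\,\cL_{-\e/2,0}^n\,h .
\]
The weak norm of $\cL_{-\e/2,0}^nh$ decays geometrically in $n$. By
(\ref{LY2}) with $a=1/2$, the series $U=\sum_n\tilde\cK^n\mathbf h$ therefore
converges in $\cB$ at each level. It converges in $L^1$ as well, and
$|U_m|\le G_m$. Its partial sums $U^{(n)}=\sum_{k<n}\tilde\cK^k\mathbf h$
satisfy
\[
 U^{(n+n_0)}=U^{(n_0)}+\tilde\cK^{n_0}U^{(n)},\qquad
 |U^{(n)}_m|_w\le|G_m|_w\le C/\e .
\]
So (\ref{LY2}) with $a=0$ gives $\sup_m\|U_m\|\le C/\e$.

\emph{Decay.} Let $m_1$ be the least $m$ with $|p|\ell_m\ge\eta/2$. Both $m_1$
and $m_*-m_1$ are at least $\e^{-1}\log2-2$. Let $m\ge m_1$. If all $p_{m'}$
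are replaced by $p_m$, the entry of $\tilde\cK^n$ considered above becomes
\[
 \frac1{2\pi}\int_{-\pi}^{\pi}e^{-ij\vartheta}\,
 \cL_{i\vartheta,p_m}^n\,d\vartheta .
\]
By lemma \ref{lem.spec}(iii) its norm is at most $C\theta_\eta^n$. Fix $n_1$
with $C\theta_\eta^{n_1}(2n_1J+1)\le1/4$. For $n=n_1$ the replacement changes
each entry by $O(\e)$. Also $U_m=(\tilde\cK^{n_1}U)_m$, because $m_1>n_1J$ for
small $\e$. Hence
\[
 \|U_m\|\le\frac12\max_{|j|\le n_1J}\|U_{m-j}\|\qquad(m\ge m_1).
\]
For $m\ge m_*-J$ this can be iterated at least $c/\e$ times, which gives
$\|U_m\|\le Ce^{-c/\e}$.

Put $\bar U_m=U_m1_{m\le m_*}$. We have $U-\tilde\cK U=\mathbf h$ and
$\cK\bar U=\tilde\cK\bar U$. So the error $H$ in (\ref{approx}) consists only
of the terms of $\tilde\cK U$ which cross the cut at $m_*$, and it has the
stated properties.
\end{proof}

\subsection{Proof of proposition \ref{prop}}

Let $T\ge T_0=8/\eta$, and let $p=1/T+i\xi$ with $|\xi|\le1/T_0$. Then
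$1/T\le|p|\le\eta/4$, so lemma \ref{lem.damp} applies, and $\ell_m\le T$ for
$m\le m_*+J$. Put
\[
 R_m(x)=\int_0^\infty e^{-pt}f(\e X_m(t,x))\,dt,\qquad
 \Psi(p)=\sum_{k=0}^Np^k\psi_k .
\]
For $m\le m_*+J$ we have $\e X_m(t,x)\le C(T+t)$. By (\ref{shadow}) and the
bounds on $f$ and $f'$, the function $R_m$ is then $CT^{d+1}$-regular. By
(\ref{scale}),
\[
 R_m=\ell_m^{d+1}\,b(p\ell_m)+e^{-p\ell_m\tau}\,R_{m+\kappa}\circ F .
\]
Integrate the $m$th component of (\ref{approx}) against $p^{d+1}R_m$ and sum
over $m$. Since $\sum_{m\le m_*}\int G_m\,d\mu<\infty$, we may rearrange the
sum, and we find
\begin{equation}\label{first}
 p^{d+1}\Big(\langle R_0\rangle+\sum_m\int H_mR_m\,d\mu\Big)
 =\sum_mB(p\ell_m)\bar U_m .
\end{equation}

Now apply $\Psi(p\ell_m)$ to the $m$th component of (\ref{approx}) and sum
again. The terms with $k\ge1$ converge absolutely because of the factor
$\ell_m^k$, and those with $k=0$ because $\psi_0=a_0\mathbf 1$. From
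$\ell_{m+j}^k=\ell_m^ke^{k\e j}$ we get
\[
 \sum_m\Psi(p\ell_m)(\cK\bar U)_m
 =\sum_m\sum_{k=0}^N(p\ell_m)^k\,\psi_k\,\cL_{k\e,p\ell_m}\bar U_m .
\]
So (\ref{series}) yields
\begin{equation}\label{second}
 \Psi(p)h+\sum_m\Psi(p\ell_m)H_m
 =\sum_mB(p\ell_m)\bar U_m+\sum_m\cE(p\ell_m)\bar U_m .
\end{equation}

We estimate the three error terms. Since $2K|p|\ell_{m_*}\le1/2$, the last sum
in (\ref{second}) is $O(\e^{-1}2^{-N})$. The sum on the left of (\ref{second})
is $O(e^{-c/\e})$, because $\|\Psi(p\ell_m)\|\le C$ for $m\le m_*+J$. By lemma
\ref{lem.pair}, the sum on the left of (\ref{first}) is
$O(T^{d+1}e^{-c/\e})$. Comparing the two identities and using $|p|\ge1/T$, we
obtain
\begin{equation}\label{laplace}
 \int_0^\infty e^{-pt}\,\langle f(\e X(t))\rangle\,dt
 =p^{-d-1}\,\Psi(p)h+O(T^{d+1}e^{-c/\e}).
\end{equation}

It remains to invert the transform. Let $\gamma=\e$ if $f(y)=y$, and
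$\gamma=1$ otherwise. Put
\[
 \Delta(t)=\langle f(\e X(t))\rangle
 -\sum_{k=0}^d(\psi_kh)\,\frac{t^{d-k}}{(d-k)!},\qquad
 Z(t)=e^{-t/T}\Delta(t)\,1_{t\ge0}.
\]
By lemma \ref{lem.series} and $|\dot X|\le1$, we have $|\Delta(0)|\le C\gamma$
and $|\Delta'(t)|\le C\gamma(1+t)^{d-1}$ almost everywhere. Hence
$|Z'|\le C\gamma T^{d-1}$ on $(0,\infty)$ and $|Z(T)|\le C\gamma T^d$. It
follows that
\begin{equation}\label{lip}
 |Z(T)-Z(T-t)|\le C\gamma\,T^{d-1}|t|\qquad\text{for all real }t .
\end{equation}
The polynomial subtracted in $\Delta$ removes the terms $k\le d$ from the
right side of (\ref{laplace}). The terms $k>d$ add up to $O(\gamma)$. So the
Fourier transform of $Z$ satisfies
\begin{equation}\label{four}
 |\hat Z(\xi)|\le C\,(\gamma+T^{d+1}e^{-c/\e}),\qquad|\xi|\le1/T_0 .
\end{equation}

Fix a Schwartz function $\Omega$ with integral one and with Fourier transform
supported in $[-1,1]$. For $L\ge T_0$, convolve $Z$ with $L^{-1}\Omega(t/L)$.
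By (\ref{lip}), this changes the value at $T$ by at most $C\gamma T^{d-1}L$.
The convolution itself is bounded by Fourier inversion and (\ref{four}). Thus
\[
 |\Delta(T)|\le C\gamma\,T^{d-1}L+CL^{-1}(\gamma+T^{d+1}e^{-c/\e}).
\]
The choice $L=T_0+Te^{-c/(2\e)}$ gives
$|\Delta(T)|\le C(\gamma T^{d-1}+T^de^{-c/(2\e)})$. As $\psi_0h=a_0$, this
proves (\ref{main}) after renaming $c$. For $f(y)=y$ we also have
$\psi_1h=1+O(\e)$, and (\ref{main1}) follows. The proofs of proposition
\ref{prop} and theorem \ref{thm} are complete.\qed

\section{Concluding remarks\label{sec.con}}

For self-similar channels with a small scaling exponent we have proved three
things.
\begin{enumerate}
\item[(i)] Log-periodic oscillations exist for every small $\e>0$, with no
threshold. The distribution of $q(T)/T$ approaches a non-constant periodic
family at rate $1/T$. As $\e\to0$ this family is described by a gamma law,
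modulated by the cross-section (\ref{section}).
\item[(ii)] The oscillations of the average drift, and of every integer
moment, are $O(e^{-c/\e})$. No expansion of the drift in powers of $\e$ can
detect them, and the power law in the scaling factor fitted in \cite{BCG07}
for large $\e$ cannot extend to small $\e$. A comparable near-constancy of
log-periodic factors is known for branching processes \cite{BB91}.
\item[(iii)] The average displacement stays within a bounded distance of
$v_\e T$ up to times of order $e^{c/\e}$, and $v_\e\sim2D\e$.
\end{enumerate}

Two questions remain open. Our constants $\e_0$ and $c$ are not explicit, and
the argument rests on a spectral gap which we have only for small $\e$. The
evidence in the range $1\le\e\le2$ is therefore still the numerical one of
\cite{BCG07}. Also, for the first moment we have only an upper bound on the
amplitude. Corollary \ref{cor} shows that the moments of all real orders
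outside a discrete set do oscillate, but it does not exclude that $\alpha=1$
belongs to that set.

\end{document}
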